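# Steklov multiplicity bounds on surfaces without the nodal graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two bounds of Karpukhin, Kokarev and Polterovich on the multiplicities of Steklov eigenvalues. It covers every compact surface with boundary and every bounded non-negative density. We choose an eigenfunction with alternating signs on a short boundary arc and apply Euler's inequality to a bipartite graph drawn through its nodal domains. Both bounds follow from the same count, which also shows that the second is always strict. Nothing about the structure of the nodal set is used.

## 1. Introduction

Let $(M,g)$ be a smooth compact connected Riemannian surface, orientable or not, with $l\ge1$ boundary circles and Euler characteristic $\chi$. Capping each boundary circle with a disc gives a closed surface $\bar M$ of Euler characteristic $\bar\chi=\chi+l$.

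Let $\rho\in L^\infty(\partial M)$ be non-negative and not almost everywhere zero. The Steklov problem
$$\Delta u=0\ \text{ in } M,\qquad \partial_\nu u=\sigma\rho u\ \text{ on }\partial M$$
has eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$. Let $m_k$ be the multiplicity of $\sigma_k$.

**Theorem.** *For every $k\ge1$,*
$$m_k\le 2(2-\bar\chi)+2k+1, \tag{1}$$
$$m_k\le 2(2-\bar\chi)+2l+k-1=k+3-2\chi. \tag{2}$$

### Previous results

The main theorem of Karpukhin, Kokarev and Polterovich [KKP] consists of (1), the bound $m_k\le k+4-2\chi$, and its strict form (2) for even $k$. Their second theorem gives (2) for all $k$ when $M$ is not a disc. The Theorem above contains both.

Fraser and Schoen [FS] and Jammes [J1] independently proved (1) for orientable surfaces. Jammes [J2] later proved (2) for all surfaces. He works with smooth positive densities and remarks that the regularity can be weakened. The earlier bound $m_k\le 2k$ for the disc is due to Alessandrini and Magnanini [AM].

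Better bounds are known in special ranges, and we do not reprove them. For $\bar\chi<0$, Berdnikov [Bd] lowers (1) by two, and Jammes [J2] proves $m_1\le5-\bar\chi$. Chen, Long and Zhang [CLZ] recently found sharp bounds for Schrödinger operators on the sphere and for the Dirichlet, Neumann and Robin problems on plane domains.

### What is new

The contribution of this paper is the proof. The proofs of (1) and (2) in [KKP, FS, J1, J2] rest on the structure of the nodal set, following Cheng [Ch], Besson [Be] and Nadirashvili [Na]. For bounded densities, [KKP] needs:

- the Bers–Cheng local description of the nodal set;
- an eigenfunction vanishing to high order at a point;
- a proof that the nodal graph is finite, despite the lack of a local model at the boundary;
- two separate counts, the second based on a decomposition into a cyclic part and a tree;
- for (2) with $k$ odd, an analysis of the equality case and an isotopy of nodal graphs.

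We use none of these steps. High-order vanishing is replaced by interpolation of the values $\pm1$. The nodal graph is replaced by a graph that we draw ourselves, which is finite by construction. One count then gives (1) and (2), with no distinction by parity, orientability or topological type. Only textbook facts are quoted, and Courant's theorem is proved below.

Several ingredients have precedents. Combining Courant's theorem with the topology of the surface is Cheng's idea. Working with the sets $\{u>0\}$ and $\{u<0\}$ in place of $\{u=0\}$ is in the spirit of Sévennec [Se], and of van der Holst's $K_{3,3}$ argument for planar graphs [vdH]. Jung and Zelditch [JZ] combine boundary sign changes with Euler's inequality, applied to the nodal graph.

## 2. Three properties of eigenfunctions

Fix $k\ge1$ and put $\sigma=\sigma_k$. On the real Sobolev space $H^1(M)$ define
$$Q(u,w)=\int_M\langle\nabla u,\nabla w\rangle-\sigma\int_{\partial M}\rho\,uw .$$
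The eigenspace is $E=\{u: Q(u,w)=0\text{ for all }w\in H^1(M)\}$. We use four standard facts.

- **Variational principle.** Let $\phi_0,\dots,\phi_{k-1}$ be eigenfunctions for $\sigma_0,\dots,\sigma_{k-1}$, orthonormal in $L^2(\rho\,ds)$. If $w\in H^1(M)$ is orthogonal to them in $L^2(\rho\,ds)$, then $Q(w,w)\ge0$, with equality only if $w\in E$.
- **Continuity.** A harmonic function in $H^1(M)$ with Neumann data in $L^2(\partial M)$ lies in $H^{3/2}(M)\subset C^0(M)$ [LM, Ch. 2]. So eigenfunctions are continuous up to the boundary.
- **Trace inequality.** There is $C=C(M,g)$ such that, for all $w\in H^1(M)$,
$$\|w\|_{L^4(\partial M)}^2\le C\Big(\int_M|\nabla w|^2+\int_{\partial M}w^2\Big).$$
- **Unique continuation.** A harmonic function on a connected surface that vanishes on a non-empty open set is zero. (It is real analytic in isothermal coordinates.)

A *nodal domain* of $u\in E$ is a component of $\{x\in M:u(x)\ne0\}$. It is open in $M$ and may contain boundary points.

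**Lemma 1.**

(a) *If $u\in E$ vanishes on an arc of $\partial M$, then $u=0$.*

(b) *(Courant) Every $u\in E$ has at most $k+1$ nodal domains.*

(c) *There is $\delta>0$ such that every nodal domain of every $u\in E$ meets $\partial M$ in a set of length at least $\delta$.*

*Proof.* (a) Enlarge $M$ slightly across the arc, extending $g$ smoothly and $u$ by zero. Near an inner point of the arc the extension is in $H^1$. It is weakly harmonic there, because the boundary term in $Q(u,w)=0$ vanishes for test functions $w$ supported near that point. Unique continuation gives $u=0$.

For (b) and (c), let $D$ be a nodal domain and put $u_D=u\,1_D$. This function is continuous and lies in $H^1(M)$, with gradient $1_D\nabla u$. Indeed, if, say, $u>0$ on $D$, it is the $H^1$-limit as $\varepsilon\downarrow0$ of the functions $(u-\varepsilon)_+1_D$, each of which agrees locally with $(u-\varepsilon)_+$ or with $0$. Hence
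$$Q(u_D,u_D)=Q(u,u_D)=0,\qquad Q(u_D,u_{D'})=0\quad(D\ne D'). \tag{3}$$

(b) Suppose that $D_0,\dots,D_{k+1}$ are distinct nodal domains. Some non-zero combination $w$ of $u_{D_0},\dots,u_{D_k}$ is orthogonal to $\phi_0,\dots,\phi_{k-1}$. By (3), $Q(w,w)=0$, so $w\in E$. But $w$ vanishes on $D_{k+1}$, contradicting unique continuation.

(c) Put $w=u_D$, $A=D\cap\partial M$ and $K=C(1+\sigma\|\rho\|_\infty)$. By (3), $\int_M|\nabla w|^2=\sigma\int_A\rho w^2$. In particular $w|_{\partial M}\ne0$, since otherwise $w$ would be constant and hence zero. The trace and Cauchy–Schwarz inequalities give
$$\|w\|^2_{L^4(\partial M)}\le K\int_Aw^2\le K\,|A|^{1/2}\,\|w\|^2_{L^4(\partial M)}.$$
So $|A|\ge\delta:=K^{-2}$. ∎

## 3. The count

The next lemma is the usual edge bound for bipartite graphs on a surface, with a correction for two-sided faces.

Let $D_1,\dots,D_N$ be disjoint connected open subsets of $M$. Let $X\subset\partial M\cap\bigcup_i D_i$ be a finite set with $|X|\ge2$, and let $c$ be the number of boundary circles that meet $X$. The points of $X$ divide these circles into arcs, which we call *gaps*. A gap is *bad* if its ends are two distinct points of the same $D_i$. Let $s$ be the number of bad gaps.

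**Lemma 2.** *Suppose that one boundary circle contains a point of $X\cap D_i$ for every $i$. Then*
$$|X|\le 2(N+c-\bar\chi)+s .$$

*Proof.* Put a white vertex in each $D_i\setminus\partial M$. Join it, through $D_i\setminus\partial M$, to the points of $X\cap D_i$ by arcs that meet only at the vertex. Such arcs can be drawn one at a time: head from the new point towards the vertex, and on approaching an earlier arc, run alongside it.

Put a black vertex at the centre of the cap of each of the $c$ circles, and join it by radii to the points of $X$ on that circle. This gives a bipartite graph $G$ embedded in $\bar M$, possibly with multiple edges. It has $v=N+c$ vertices and $e=|X|$ edges, one through each point of $X$. By hypothesis it is connected.

Thicken $G$ to a surface $R\subset\bar M$ made of a disc for each vertex and a band for each edge. Then $\chi(R)=v-e$. Let $f$ be the number of boundary circles of $R$. The closure of $\bar M\setminus R$ has at most $f$ components. Each has non-empty boundary, and so has Euler characteristic at most $1$. This gives Euler's inequality
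$$\bar\chi\le v-e+f. \tag{4}$$

The boundary circles of $R$ follow $f$ closed walks in $G$, of total length $2e$. Each walk has positive even length, since $G$ is bipartite and has no isolated vertex.

A walk of length two turns once at a black vertex, across a sector of the cap corresponding to a gap. Its two edges pass through the ends of this gap and lead to the same white vertex. These edges are distinct: otherwise both vertices would have degree one, and $G$ would be a single edge. So the gap is bad.

Each sector is crossed by just one walk, so at most $s$ walks have length two. Therefore $2e\ge4f-2s$. With (4) this yields $e\le2(v-\bar\chi)+s$. ∎

## 4. Proof of the Theorem

Let $m=m_k=\dim E$. Since $\bar\chi\le2$ and $\chi\le1$, we may assume that $m\ge2$. Fix an arc $I\subset\partial M$ of length less than $\delta$.

By Lemma 1(a), the evaluations $u\mapsto u(x)$ with $x\in I$ span the dual space $E^*$. Choose $x_1,\dots,x_m\in I$ whose evaluations form a basis, numbered in order along $I$. Then there is $u\in E$ with
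$$u(x_j)=(-1)^j,\qquad j=1,\dots,m .$$
Let $D_1,\dots,D_N$ be the nodal domains of $u$ that contain some $x_j$. By Lemma 1(b), $N\le k+1$. Consecutive points $x_j,x_{j+1}$ lie in different domains, because $u$ has opposite signs at them.

We apply Lemma 2 twice. Both times, the circle containing $I$ satisfies its hypothesis.

**Proof of (1).** Take $X=\{x_1,\dots,x_m\}$. Then $c=1$. Only the gap that returns from $x_m$ to $x_1$ can be bad, so $s\le1$. Hence
$$m\le2(N+1-\bar\chi)+1\le2(2-\bar\chi)+2k+1 .$$

**Proof of (2).** By Lemma 1(c), each $D_i$ contains a point $y_i\in\partial M\setminus I$. Take
$$X=\{x_1,\dots,x_m,y_1,\dots,y_N\}.$$
Then $c\le l$. The subarcs of $I$ between consecutive $x_j$ are still gaps, and are not bad. A gap with both ends among the $y_i$ is not bad, since distinct $y_i$ lie in distinct domains. This leaves only the gap before $x_1$ and the gap after $x_m$, so $s\le2$. Hence
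$$m+N\le2(N+l-\bar\chi)+2=2N-2\chi+2,$$
and so $m\le N+2-2\chi\le k+3-2\chi$. ∎

**Remark.** The additive constants cannot be lowered in general. For $k=1$, equality holds in (1) for the critical catenoid, and in (2) for the Euclidean disc and the critical Möbius band; see [FS, KKP].

## References

[AM] G. Alessandrini, R. Magnanini, *Elliptic equations in divergence form, geometric critical points of solutions, and Stekloff eigenfunctions*, SIAM J. Math. Anal. 25 (1994).

[Bd] A. Berdnikov, *Bounds on multiplicities of Laplace operator eigenvalues on surfaces*, arXiv:1511.09043.

[Be] G. Besson, *Sur la multiplicité de la première valeur propre des surfaces riemanniennes*, Ann. Inst. Fourier 30 (1980).

[CLZ] Z. Chen, C.-G. Long, S. Zhang, *Sharp universal bound on the multiplicity of Dirichlet, Neumann, and Robin eigenvalues on bounded plane domains*, arXiv:2611.39408.

[Ch] S.-Y. Cheng, *Eigenfunctions and nodal sets*, Comment. Math. Helv. 51 (1976), 43–55.

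[FS] A. Fraser, R. Schoen, *Sharp eigenvalue bounds and minimal surfaces in the ball*, Invent. Math. 203 (2016); arXiv:1209.3789.

[J1] P. Jammes, *Prescription du spectre de Steklov dans une classe conforme*, Anal. PDE 7 (2014); arXiv:1209.4571.

[J2] P. Jammes, *Multiplicité du spectre de Steklov sur les surfaces et nombre chromatique*, Pacific J. Math. 282 (2016); arXiv:1304.4559.

[JZ] J. Jung, S. Zelditch, *Number of nodal domains of eigenfunctions on non-positively curved surfaces with concave boundary*, arXiv:1401.4520.

[KKP] M. Karpukhin, G. Kokarev, I. Polterovich, *Multiplicity bounds for Steklov eigenvalues on Riemannian surfaces*, Ann. Inst. Fourier 64 (2014); arXiv:1209.4869.

[LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I, Springer, 1972.

[Na] N. Nadirashvili, *Multiple eigenvalues of the Laplace operator*, Math. USSR Sb. 61 (1988).

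[Se] B. Sévennec, *Multiplicity of the second Schrödinger eigenvalue on closed surfaces*, Math. Ann. 324 (2002).

[vdH] H. van der Holst, *A short proof of the planarity characterization of Colin de Verdière*, J. Combin. Theory Ser. B 65 (1995), 269–272.
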